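\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\K}{{\mathcal C}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Spacings between quadratic residues]{Spacings between quadratic
residues: the second term, and correlations of growing level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s$ be the mean spacing of the squares modulo an arbitrary integer $Q$
with $\omega$ prime divisors. We find the second term of the $r$-level
correlation; for boxes and simplices the remainder is $O(s^{-1-1/100})$. It
follows that for every $Q$ the deviation from Poisson has the same order of
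magnitude at all fixed levels, and that its maximal order is
$s^{-1+(1+o(1))\log\log\omega/\log\omega}$. We also show that the
correlations are Poissonian, with error $O(s^{-1+\epsilon})$, uniformly for
$r\le(\frac12-\eta)\log_2\omega$, and that this can fail for
$r\ge(2+\eta)\log_2\omega$.
\end{abstract}
\maketitle

\section{Introduction}

The squares in $\Z/Q\Z$ have Poisson spacings when the number
$\omega=\omega(Q)$ of prime divisors of $Q$ is large. This is due to Kurlberg
and Rudnick \cite{KR} for square free $Q$, and to Kurlberg \cite{K} in
general. Here we ask how far from Poissonian the correlations really are, and
up to which level they stay close.

Let $N_Q$ be the number of squares modulo $Q$ and put $s=Q/N_Q$, so that
$s=2^{(1+o(1))\omega}$. For $h\in\Z^{r-1}$ let $N(h,Q)$ count the $r$-tuples
of squares modulo $Q$ with consecutive differences $h_1,\dots,h_{r-1}$. The
{\em $r$-level correlation} is
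$$
R_r(\K,Q)=\frac1{N_Q}\sum_{h\in s\K\cap\Z^{r-1}}N(h,Q).
$$
Write $h_{ij}=h_i+\dots+h_{j-1}$ for $1\le i<j\le r$, and fix $b\ge1$. We call
$\K$ {\em admissible} if it is a convex subset of $[-b,b]^{r-1}$ on which no
$h_{ij}$ vanishes. We call it a {\em difference polytope} if it is defined by
requiring each $h_{ij}$ to lie in some interval. Examples are the boxes and
the simplices $\Delta_\lambda=\{h:\ h_i>0,\ \sum h_i\le\lambda\}$, which are
the sets that govern the spacings.

For fixed $r$ and $\K$, the main theorem of \cite{K} is
$$
R_r(\K,Q)=\vol(\K)+O\big(\exp(-K\sqrt{\omega})\big)
$$
with some $K>0$. For square free $Q$ the error obtained in \cite{KR} is
$O(s^{-1/2+\epsilon})$, and $O(s^{-1+\epsilon})$ if $r=2$. Granville and
Kurlberg \cite{GK} extended the Poisson law to other sets defined by the
Chinese remainder theorem, and Aryan \cite{A} bounded the variance of the
number of squares in an interval, in both cases for square free moduli.

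Our first result goes below the scale $1/s$ at which lattice point effects
appear. Let $q$ be the product of the primes dividing $Q$, and put
$$
\rho(n)=\frac{sN(n,Q)}{N_Q}\quad(n\in\Z),\qquad
\Pi=\prod_{p|q}(1-p^{-1/50})^{-1}.
$$

\begin{theorem}\label{t:second}
Fix $r\ge2$. For all $Q$ and all admissible $\K$,
$$
R_r(\K,Q)=\frac1{s^{r-1}}\sum_{h\in s\K\cap\Z^{r-1}}
\Big(1+\sum_{i<j}\big(\rho(h_{ij})-1\big)\Big)+O(\Pi/s).
$$
If $\K$ is a difference polytope, the error is $O(s^{-1-1/100})$.
\end{theorem}

From this we can read off the size of the error term. Let $D_r(Q)$ be the
supremum of $|R_r(\K,Q)-\vol(\K)|$ over convex $\K\subset\Delta_1$, and let
$$
\tau=\sum_{d|q}\min(1,s/d),\qquad \sigma(q)=\prod_{p|q}(1+1/p).
$$

\begin{theorem}\label{t:size}
Fix $r\ge2$ and $\epsilon>0$, and let $\omega$ be large.
\begin{enumerate}
\item $R_r(\K,Q)=\vol(\K)+O(\tau^{1+\epsilon}/s)$ for all admissible $\K$.
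\item $D_r(Q)\asymp D_2(Q)$ for every $Q$.
\item If $Q$ is a product of distinct primes $p\equiv3\bmod4$, then
$$D_r(Q)\asymp\frac{\tau}{\sigma(q)s}\gg\frac{\tau^{1-\epsilon}}{s}.$$
\item As $\omega\to\infty$,
$$\sup_{\omega(Q)=\omega}sD_r(Q)=2^{(1+o(1))\,\omega\log\log\omega/\log\omega}.$$
\end{enumerate}
\end{theorem}

In \cite{GK,K,KR} the level is fixed. We determine, up to a factor $4+o(1)$,
how fast it may grow.

\begin{theorem}\label{t:uniform}
Fix $0<\eta<1/2$ and $\epsilon>0$. Uniformly for
$2\le r\le(\frac12-\eta)\log_2\omega$, all $Q$ and all admissible $\K$,
$$
R_r(\K,Q)=\vol(\K)+O(s^{-1+\epsilon}).
$$
On the other hand, if $Q$ is the product of the first $\omega$ primes and
$(2+\eta)\log_2\omega\le r\le\omega$, then $R_r(\Delta_1,Q)\to\infty$ as
$\omega\to\infty$.
\end{theorem}

The uniformity gives a rate for the spacing distribution itself.

\begin{corollary}\label{c:gaps}
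For fixed $\lambda>0$, the proportion of spacings between consecutive squares
in $\Z/Q\Z$ that exceed $\lambda s$ is
$e^{-\lambda}+O(\omega^{-(2/3)\log\log\omega})$.
\end{corollary}

{\em Remark:} The exponents $1/50$ and $1/100$ are not optimized. We do not
prove the lower bound $\tau^{1-\epsilon}/s$ for every $Q$, we do not locate
the threshold in theorem~\ref{t:uniform} between $1/2$ and $2$, and we do not
expect corollary~\ref{c:gaps} to be sharp.

{\em Remark:} Theorem~\ref{t:second} is an analogue of the theorem of
Montgomery and Soundararajan \cite{MS} that pairs control the lower order terms
in Gallagher's average \cite{G} of the singular series for primes. Kuperberg
\cite{Ku} studied that average for sets of growing size. We borrow the
decomposition by denominators from Montgomery and Vaughan \cite{MV}, the
truncation of the Euler product from \cite{G}, and the count (\ref{e:count})
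from \cite{GK}. For squares the local factors differ from their expected values
by $p^{-1/2}$ rather than $p^{-2}$. As a result, when three points interact
modulo a divisor of size $s^2$, both the Weil bound and completion stop exactly
at $1/s$. We pass this point by applying the Burgess bound to the third point.

{\em Contents of the paper:} Section 2 fixes notation and quotes the character
sum estimates. In section 3 we decompose the characteristic function of the
squares, and in section 4 we count tuples that degenerate modulo many primes.
Large divisors of $Q$ are removed in section 5. Theorems \ref{t:uniform},
\ref{t:second} and \ref{t:size} are proved in sections 6, 7 and 8 respectively.
The appendix contains the bounds on divisor sums.

\section{Notation}

We assume throughout that $\omega$ is large and, except in the counterexample
of section 6, that $r\le(\frac12-\eta)\log_2\omega$. The letter $p$ denotes a
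prime, and $K$ an absolute constant that may change from line to line. Implied
constants may depend on $b,\eta,\epsilon$. They may depend on $r$ only in
sections 7 and 8, where $r$ is fixed and $\eta=1/4$. We write $\E$ for the mean
of a periodic function of $x\in\Z$, $1_g$ for the characteristic function of
$g\Z$, $\chi_c$ for the Jacobi symbol modulo an odd square free $c$, and
$e(x)=e^{2\pi ix}$.

For $p^\alpha\|Q$ let $s_p=p^\alpha/N_{p^\alpha}$, so that $s=\prod s_p$.
Comparison with the density of the squares modulo $p$ and in the $p$-adic
integers gives $1\le s_2\le6$, and $2/\sigma(p)\le s_p\le2\sigma(p)$ for odd
$p$. Also $\sigma(q)\ll\log\omega$.

Let $H$ be the least power of two exceeding $4rbs$. Then
$\log H\sim\omega\log2$, and both $(H/s)^r$ and $\sigma(q)^{r^2}$ are
$H^{o(1)}$. Replacing sums by integrals, one variable at a time, shows that for
admissible $\K$
\begin{equation}\label{e:lattice}
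|\#(s\K\cap\Z^{r-1})-s^{r-1}\vol(\K)|\le r(2bs+1)^{r-2}.
\end{equation}

We use the following estimates; see chapters 11 and 12 of \cite{IK}. Here
$c>1$, and $I$ is any interval of length $N\ge1$.
\begin{itemize}
\item (Weil) If $p$ is odd and $P$ is a product of at most $r$ monic linear
factors modulo $p$, then $\E\,\chi_p(P(x))e(ax/p)\ll rp^{-1/2}$, unless $p|a$
and $P$ is a square.
\item (P\'olya--Vinogradov) $\sum_{n\in I}\chi_c(n)\ll c^{1/2}\log c$.
\item (Burgess \cite{B}) $\sum_{n\in I}\chi_c(n)\ll N^{1/2}c^{3/16+\epsilon}$.
\item (Graham--Ringrose \cite{GR}) For every $B$ there is $\delta(B)>0$ such
that $\sum_{n\in I}\chi_c(n)\ll_BN^{1-\delta(B)}$ whenever $c\le N^B$ and all
primes dividing $c$ are at most $N^{\delta(B)}$.
\end{itemize}

\section{Analyzing the squares}

Let $f$ be $s$ times the characteristic function of the squares modulo $Q$. For
$m|Q$ let $F_m(x)$ be the mean of $f$ over the class of $x$ modulo $m$. Then
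$F_1=1$, $F_m=\prod_{p^k\|m}F_{p^k}$ and $0\le F_{p^k}\le s_p$. Put
$$
v_{p^k}=F_{p^k}-F_{p^{k-1}},\qquad v_d=\prod_{p^k\|d}v_{p^k},
\qquad\text{so that}\qquad F_m=\sum_{d|m}v_d .
$$
Note that $|v_d|\le6^{\omega(d)}$. Call $p^k$ {\em thin} if $k\ge2$ or $p=2$.
Define a multiplicative function $w$ by $w(p^k)=p^{k-1}$ for odd $p$ and
$w(2^k)=2^{\max(k-3,0)}$. If $m$ is a product of thin prime powers, then
$w(m)\ge m^{1/2}/8$.

\begin{lemma}\label{l:local}
The function $v_d$ is supported on the multiples of $w(d)$. For odd $p$,
\begin{equation}\label{e:vp}
v_p=a_p\chi_p+b_p(1_p-1/p),\qquad a_p=s_p/2,\quad b_p\ll1.
\end{equation}
Moreover $v_d(x)=\sum_a\hat v_d(a)e(ax/d)$, where $a$ runs over the reduced
classes modulo $d$ and $|\hat v_d(a)|\le K^{\omega(d)}d^{-1/2}$.
\end{lemma}
\begin{proof}
If $p^j\|x$, the class of $x$ modulo $p^{j+1}$ (modulo $2^{j+3}$ if $p=2$)
decides whether $x$ is a square modulo $p^\alpha$. This gives the support. For
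odd $p$ we have $F_p=a_p(1+\chi_p)+b_p1_p$, and $\E F_p=1$ gives (\ref{e:vp}).
Since $v_{p^k}$ has mean zero on each class modulo $p^{k-1}$, only reduced
classes $a$ occur. Its Fourier coefficients are $O(p^{-k/2})$, by the support
if $p^k$ is thin and by Gauss sums otherwise.
\end{proof}

\begin{lemma}\label{l:interval}
If $d|Q$, $d>1$ and $I$ is a set of $\ell$ consecutive integers, then
$$
\E\Big|\sum_{n\in I}v_d(x+n)\Big|^2\le K^{\omega(d)}\ell,\qquad
\sum_{n\in I}v_d(n)\ll\ell^{1/2}d^{3/16+\epsilon}.
$$
\end{lemma}
\begin{proof}
For the first bound discard complete periods, so that $\ell<d$. Then use
Parseval, lemma~\ref{l:local} and
$\sum_{a\bmod d}|\sum_{n\in I}e(an/d)|^2=d\ell$.

For the second let $m$ be the product of the thin prime powers exactly dividing
$d$, and let $w=w(m)$. By (\ref{e:vp}), $v_d$ is a combination of the functions
$\chi_c1_gv_m$ with $cg\,|\,d/m$, and the absolute values of the coefficients
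sum to $O(d^\epsilon)$. In such a term write $n=gwn'$. Then $n'$ runs over
$N\le\ell/w+1$ consecutive integers, and $v_m(gwn')$ has period $P=m/w\le64w$
in $n'$. We have $\min(P,N)N\ll\ell$, as one sees by treating $\ell\ge w$ and
$\ell<w$ separately.

If $c>1$, split $n'$ into its at most $\min(P,N)$ classes modulo $P$. As
$(c,P)=1$, the Burgess bound applies to each class, and Cauchy--Schwarz gives
$O(\ell^{1/2}d^{3/16+\epsilon})$. If $c=1$ and $m>1$, complete periods
contribute zero, so the sum is $\ll d^\epsilon\min(P,N)\ll d^\epsilon\ell^{1/2}$.
If $m=1$, the terms with $c=1$ add up to $\prod_{p|d}b_p(1_p-1/p)$, whose sum
over $I$ is $O(d^\epsilon)$.
\end{proof}

For $t\in\Z^r$, and divisors $m$, $L$, $d_1,\dots,d_r$ of $Q$, define
$$
S_m(t)=\E\prod_{i=1}^rF_m(x+t_i),\qquad
A(\bd;t)=\E\prod_{i=1}^rv_{d_i}(x+t_i),
$$
and let $A_L(t)$ be the sum of $A(\bd;t)$ over all $\bd=(d_1,\dots,d_r)$ with
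least common multiple $L$. Then $S_m=\sum_{L|m}A_L$, and so
\begin{equation}\label{e:AL}
A_L=\sum_{m|L}\mu(L/m)S_m=\prod_{p^k\|L}(S_{p^k}-S_{p^{k-1}}).
\end{equation}
If $h(t)=(t_2-t_1,\dots,t_r-t_{r-1})$, then $S_Q(t)=s^{r-1}N(h(t),Q)/N_Q$. The
set
$$
X=\{t\in\R^r:\ H/4\le t_1<3H/4,\ h(t)\in s\K\}\subset[0,H)^r
$$
is convex and, with all sums over $t$ restricted to integer points,
\begin{equation}\label{e:R}
R_r(\K,Q)=\frac2{Hs^{r-1}}\sum_{t\in X}\sum_{L|Q}A_L(t).
\end{equation}

\section{Degenerate tuples}

Consider a system of congruences $t_i\equiv t_j\bmod g_{ij}$. Order the indices
in any way, and let $\gamma_j$ be the least common multiple of the $g_{ij}$
with $i$ preceding $j$. The preceding coordinates determine $t_j$ modulo
$\gamma_j$. So the number of solutions in a cube of side $\ell\ge1$ is at most
\begin{equation}\label{e:count}
\prod_{j=1}^r\frac{2\ell}{\min(\gamma_j,\ell)}.
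\end{equation}

\begin{lemma}\label{l:pairs}
Let $g$ be square free and $m\in\{1,2\}$. In a cube of side $\ell$ there are at
most $r^{2m\omega(g)}(2\ell)^r\min(g,\ell)^{-m}$ points $t$ having, for each
$p|g$, $m$ disjoint pairs of coordinates that are congruent modulo $p$.
\end{lemma}
\begin{proof}
Fix the pairs for each $p$. Then $\gamma_j|g$ and $\prod\gamma_j=g^m$. Write
$\min(g,\ell)=g^\lambda$ with $0\le\lambda\le1$. Then
$\min(\gamma_j,\ell)\ge\gamma_j^\lambda$, and we apply (\ref{e:count}).
\end{proof}

Let $\T$ be the set of integer points of $[0,H)^r$ with distinct coordinates.
Let $\nu_p(t)$ be the number of classes modulo $p$ occupied by the $t_i$, and
put
$$
\kappa(t)=\sum_{p|q}(r-\nu_p(t)),\qquad G(t)=\prod_{p|q,\ \nu_p(t)<r}p .
$$

\begin{lemma}\label{l:degenerate}
We have $\sum_{t\in\T}3^{\kappa(t)}\le H^{r+o(1)}$. The number of $t\in\T$ with
$G(t)>H^{36}$ is at most $H^{r-6+o(1)}$.
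\end{lemma}
\begin{proof}
We have $\kappa(t)=\sum_j\omega(G_j)$, where
$G_j=\gcd(q,\prod_{i<j}(t_j-t_i))$. Fix $t_1,\dots,t_{j-1}$ and sum
$3^{\omega(G_j)}$ over $t_j$. The condition $g|G_j$ confines $t_j$ to at most
$r^{\omega(g)}$ classes modulo $g$. So the $t_j$ with $G_j\le H$ contribute at
most
$$\sum_{g|q}(3r)^{\omega(g)}\frac{2H}g\le2H\sigma(q)^{3r}.$$
All primes dividing $G_j$ are less than $H$. Hence if $G_j>H$, it has a divisor
in $(H,H^2]$, and by lemma~\ref{l:rankin} this happens for at most $H^{o(1)}$
values of $t_j$. A nonzero difference has at most
$(1+o(1))\log H/\log\log H\sim\omega/\log_2\omega$ prime divisors, so
$3^{\omega(G_j)}\le3^{\omega/2}\le H^{4/5}$. The sum over $t_j$ is therefore at
most $3H\sigma(q)^{3r}$, and the first claim follows.

If $G(t)>H^{36}$, choose $g|G(t)$ in $(H^{36},H^{37}]$ and factor it as
$\prod g_{ij}$, over unordered pairs, with $g_{ij}|t_i-t_j$. In particular
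$g_{ij}<H$. By lemma~\ref{l:rankin} there are $H^{o(1)}$ such systems
$(g_{ij})$; fix one. If $\prod_jg_{ij}>H^6$ for some $i$, keep only the
congruences involving $t_i$ and put $i$ first. Otherwise, in any order, all
$\gamma_j\le H^6$, so that $\min(\gamma_j,H)\ge\gamma_j^{1/6}$, while
$\prod\gamma_j=g>H^{36}$. In both cases (\ref{e:count}) gives at most
$2^rH^{r-6}$ solutions.
\end{proof}

\section{Truncations}

\begin{proposition}\label{p:chop}
With $B=36+4/\eta$ we have
$$
\sum_{t\in\T}\ \sum_{L|Q,\ L>H^B}|A_L(t)|\le H^{r-2+o(1)}.
$$
\end{proposition}
\begin{proof}
Put $\beta_p=r(2+8/p)^r\ge rs_p^r$. If $p^k$ is thin, the products defining
$S_{p^k}$ and $S_{p^{k-1}}$ agree unless $w(p^k)$ divides some $x+t_i$. Hence
$A_{p^k}(t)\ll\beta_pp^{-k/2}$.

Now let $p$ be odd. Outside at most $r$ classes $x$ modulo $p$,
$$
\prod_iF_p(x+t_i)=s_p^r\prod_y\frac{1+\chi_p(x+y)}2,
$$
where $y$ runs over the $\nu_p$ occupied classes. The Weil bound gives
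$S_p(t)=s_p^r2^{-\nu_p}+O(\beta_pp^{-1/2})$. Since
$|(s_p/2)^r-1|\le r\sigma(p)^r/p$, it follows that
$$A_p(t)=2^{r-\nu_p}-1+O(\beta_pp^{-1/2}).$$

Thus, by (\ref{e:AL}), for $0\le\theta\le\eta/2$,
$$
\sum_{L|Q}L^\theta|A_L(t)|\le
G(t)^\theta2^{\kappa(t)}\prod_{p|q}(1+K\beta_pp^{\theta-1/2}).
$$
The primes $p\le r$ contribute $\exp(O(r^2))$ to the last product. For $p>r$ we
have $\beta_p\ll r2^r$, and
$$
r2^r\sum_{p|q}p^{\theta-1/2}\ll r\omega^{1/2-\eta}\omega^{1/2+\eta/2}=o(\omega).
$$
So the product is $H^{o(1)}$.

For the $t$ with $G(t)\le H^{36}$ take $\theta=\eta/2$. By
lemma~\ref{l:degenerate} they contribute at most
$H^{(36-B)\theta+r+o(1)}=H^{r-2+o(1)}$. For the other $t$ take $\theta=0$. As
$2^{3/2}<3$, H\"older's inequality and lemma~\ref{l:degenerate} bound their
contribution by $H^{2r/3+(r-6)/3+o(1)}=H^{r-2+o(1)}$.
\end{proof}

\section{Correlations of growing level}

Let $m|Q$ with $m\le H^B$, and put $u=F_m-1$. We obtain cancellation from two
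of the $r$ points. For the others we use positivity and the following bound.

\begin{lemma}\label{l:sieve}
For every $x$ we have $\sum_{0\le n<H}F_m(x+n)\ll\sigma(q)^2H$.
\end{lemma}
\begin{proof}
Let $\delta=\delta(2B)$, and let $m_0$ be the product of the odd $p|m$ with
$p\le H^{\delta/2}$. Only $O(1)$ primes dividing $m$ are omitted, so
$$
F_m\ll\sigma(q)\prod_{p|m_0}(1+\chi_p+1_p)=\sigma(q)\sum_{cg|m_0}\chi_c1_g.
$$
By lemma~\ref{l:rankin} the last sum has $H^{o(1)}$ terms. Summed over the
interval, those with $c=1$ give at most $\sigma(q)H+H^{o(1)}$. A term with
$c>1$ gives $O(H^{1/2})$ if $g>H^{1/2}$. Otherwise it gives $O(H^{1-\delta})$,
by the Graham--Ringrose bound with $N=H/g$.
\end{proof}

\begin{lemma}\label{l:maximal}
Let $M(x)$ be the supremum of $|\sum_{(n,n')\in W}u(x+n)u(x+n')|$ over convex
$W\subset[0,H)^2$. Then $\E M\le H^{1+o(1)}$.
\end{lemma}
\begin{proof}
All intervals here are sets of integers in $[0,H)$. Write
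$u(I)=\sum_{n\in I}u(x+n)$, and let $V(x)=\sum_Ju(J)^2$, where $J$ runs over
the dyadic intervals. The $v_d$ have disjoint sets of frequencies, so lemmas
\ref{l:interval} and \ref{l:rankin} give $\E V\le H^{1+o(1)}$. Every interval
is a disjoint union of $O(\log H)$ dyadic ones. Hence $\sum_Iu(I)^2\ll V\log H$
for any family of intervals covering each point at most twice.

Cut each column of $W$ into maximal dyadic intervals. By convexity
$I_J=\{n:\{n\}\times J\subset W\}$ is an interval. The columns in which $J$
occurs form the set $I_J\setminus I_{J^+}$, where $J^+$ is the parent of $J$,
and this is a union of at most two intervals. Each column uses at most two $J$
of any given length. Cauchy--Schwarz, applied for each length, gives
$M\ll V\log^2H$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:uniform}]
With $u_i=u(x+t_i)$ we have
$$
\prod_{i=1}^r(1+u_i)=1+\sum_iu_i+\sum_{i<j}u_iu_j\prod_{k>j}(1+u_k).
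$$
Take the mean over $x$, which kills the linear terms, and sum over $t\in X$. In
the term $(i,j)$ sum first over $t_i,t_j$, which range over a convex set. Since
$1+u=F_m\ge0$, the two lemmas give
$$
\Big|\sum_{t\in X}(S_m(t)-1)\Big|\le
r^2\,\big(O(\sigma(q)^2H)\big)^{r-2}\,\E M\le H^{r-1+o(1)}.
$$
For $L>1$ we have $A_L=\sum_{m|L}\mu(L/m)(S_m-1)$. By lemma~\ref{l:rankin} and
proposition~\ref{p:chop}, the terms $L>1$ therefore contribute $s^{-1+o(1)}$ to
(\ref{e:R}). The term $L=1$ is $\vol(\K)+O(s^{-1+\epsilon})$ by
(\ref{e:lattice}).

For the second assertion, $0$ together with any $r-1$ perfect squares in
$[1,s]$ gives an $h\in s\Delta_1$ with $N(h,Q)\ge1$. Hence
$R_r(\Delta_1,Q)\ge Q^{-1}\binom{\lfloor\sqrt s\rfloor}{r-1}$. Here
$\log Q\sim\omega\log\omega$, whereas the logarithm of the binomial coefficient
is at least
$(r-1)\log(\lfloor\sqrt s\rfloor/\omega)\ge(1+\eta/2+o(1))\omega\log\omega$.
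\end{proof}

\begin{proof}[Proof of corollary~\ref{c:gaps}]
For a square $x$ let $n(x)$ count the squares in $(x,x+\lambda s]$. For
$j\ge1$ the mean of $\binom{n(x)}j$ over the squares is
$R_{j+1}(\Delta_\lambda,Q)$. This is $\lambda^j/j!+O(s^{-1/2})$ for
$j\le k=\lfloor0.49\log_2\omega\rfloor-1$. By the Bonferroni inequalities, the
proportion of squares with $n(x)=0$ is
$e^{-\lambda}+O(\lambda^k/k!+ks^{-1/2})$. Now use Stirling's formula and
$0.49/\log2>2/3$.
\end{proof}

\section{The second term}

From now on $r$ is fixed and $B=52$. Suppose that at least three entries of
$\bd$ exceed $1$. Let $L$ be their least common multiple, and put
$T(\bd)=\sum_{t\in X}A(\bd;t)$.

By the Chinese remainder theorem $A(\bd;t)$ is a product of bounded local
factors, one for each $p^k\|L$. If $p^k$ is thin, the factor is $O(p^{-k/2})$
by the support of $v_{p^k}$. Otherwise $k=1$, and by (\ref{e:vp}) the factor is
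$$
a_p^{|J|}\,\E\,\chi_p\Big(\prod_{i\in J}(x+t_i)\Big)+O(1/p),
\qquad J=\{i:p|d_i\}.
$$
This is again $O(p^{-k/2})$, unless the $t_i$ with $i\in J$ can be matched into
pairs that are congruent modulo $p$. In that case we call $p$
{\em exceptional} for $t$.

\subsection{Estimating the terms with three or more points}

\begin{lemma}\label{l:complete}
If $d_j>1$, then $T(\bd)\ll H^{r-1}L^\epsilon((d_j/L)^{1/2}+H^{-1})$.
\end{lemma}
\begin{proof}
Write $L=L_1L_2$, where $L_1$ is composed of the primes dividing $d_j$ and
$(L_2,d_j)=1$. Fix the $t_i$ with $i\ne j$, so that $t_j$ runs over an
interval. The local factors at $L_1$ multiply to
$$
\sum_{(a,d_j)=1}\hat v_{d_j}(a)e(at_j/d_j)\
\E\Big(e(ax/d_j)\prod_{i\ne j}v_{(d_i,L_1)}(x+t_i)\Big).
$$
The last mean is a product over $p^k\|L_1$, and each factor is $O(p^{-k/2})$.
Indeed, if $p^k$ divides no $d_i$ with $i\ne j$, then the local frequency has
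denominator exactly $p^k$ and the factor vanishes. Otherwise we use the support
when $p^k$ is thin, and the Weil bound with a nonzero frequency when it is not.
Since $\sum_a|\sum_{t_j}e(at_j/d_j)|\ll d_j\log d_j$, the sum of the display
over $t_j$ is $O(L^\epsilon(d_j/L_1)^{1/2})$.

The factors at $L_2$ do not involve $t_j$. Their product is
$O(L^\epsilon(g/L_2)^{1/2})$, where $g$ is the product of the exceptional
primes dividing $L_2$. By lemma~\ref{l:pairs} with $m=1$, its sum over the
remaining $r-1$ coordinates is
$$
\ll H^{r-1}L^\epsilon\sum_{g|L_2}\frac{(g/L_2)^{1/2}}{\min(g,H)}
\ll H^{r-1}L^{2\epsilon}(L_2^{-1/2}+H^{-1}).
$$
Multiplying the two bounds proves the lemma.
\end{proof}

This saves nothing when all the $d_j>1$ are close to $L$. There we use the
Burgess bound.

\begin{proposition}\label{p:triple}
We have $T(\bd)\ll H^{r-1}L^\epsilon(L^{-1/48}+H^{-1})$.
\end{proposition}
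\begin{proof}
By lemma~\ref{l:complete} we may assume that every $d_j>1$ exceeds $L^{23/24}$.
As only the convexity of $X$ matters, we may relabel so that
$d_1,d_2,d_3>1$. Let $L_0$ be the product of the primes $p\|L$ that fail to
divide one of $d_1,d_2,d_3$. Then $L_0\le\prod_{i\le3}L/d_i\le L^{1/8}$. Let $g$
be the product of the exceptional primes not dividing $L_0$. Then
$A(\bd;t)\ll L^\epsilon(L_0g/L)^{1/2}$. Each $p|g$ has $|J|\ge3$, and so gives
two disjoint congruent pairs. By lemma~\ref{l:pairs} with $m=2$, the mean of
$|A(\bd;t)|$ over any cube of side $\ell$ is
\begin{equation}\label{e:boundary}
\ll L^\epsilon\sum_{g|L/L_0}\frac{(L_0g/L)^{1/2}}{\min(g,\ell)^2}
\ll L^{2\epsilon}(L^{-7/16}+\ell^{-2}).
\end{equation}

On a whole cube $I_1\times\dots\times I_r$ of side $\ell$ there is also
cancellation:
\begin{equation}\label{e:interior}
\sum_tA(\bd;t)=\E\prod_{i=1}^r\sum_{n\in I_i}v_{d_i}(x+n)
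\ll\ell^{r-3/2}L^{3/16+\epsilon}.
\end{equation}
Here we used Cauchy--Schwarz and the first bound of lemma~\ref{l:interval} for
$i=1,2$, the second bound for $i=3$, and the trivial bound for $i>3$.

Let $\ell_0$ be the least power of two that is at least $\min(H,L^{5/12})$.
Remove from $X$ the maximal dyadic cubes of side $\ell\ge\ell_0$ contained in
it; there are none if $\ell_0=H$. Since $X$ is convex, only
$O((H/\ell)^{r-1})$ dyadic cubes of side $\ell\le H$ meet its boundary. The
parent of a removed cube meets the boundary, so $O((H/\ell)^{r-1})$ cubes of
side $\ell$ are removed. By (\ref{e:interior}) the removed cubes contribute
$$
\ll H^{r-1}L^{3/16+\epsilon}\sum_{\ell=2^k\ge L^{5/12}}\ell^{-1/2}
\ll H^{r-1}L^{-1/48+\epsilon}.
$$
The rest of $X$ is covered by $O((H/\ell_0)^{r-1})$ cubes of side $\ell_0$. By
(\ref{e:boundary}) it contributes
$$
\ll H^{r-1}L^\epsilon(\ell_0L^{-7/16}+\ell_0^{-1})
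\ll H^{r-1}L^\epsilon(L^{-1/48}+H^{-1}),
$$
as required.
\end{proof}

\subsection{Periodicity}

\begin{lemma}\label{l:period}
If $\K$ is a difference polytope and $L\le H$, then
$T(\bd)\ll H^{r-2}L^{2+\epsilon}$.
\end{lemma}
\begin{proof}
The set $X$ is defined by restricting each of the pairwise non-proportional
forms $t_1$ and $t_j-t_i$ to an interval. Tile $\Z^r$ by cubes of side $L$.
Call a form active on a cube if its restriction holds at some but not all
points of the cube.

Suppose that a cube meets $X$ and has at most one active form. This form
involves at most two coordinates, so some $t_j$ with $d_j>1$ runs freely over a
complete period. The cube therefore contributes zero. The cubes with two active
forms lie within distance $O(L)$ of $O(1)$ affine subspaces of codimension two.
They contain $O(H^{r-2}L^2)$ points of $X$, and $A(\bd;t)\ll L^\epsilon$.
\end{proof}

\subsection{The main terms}

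\begin{proof}[Proof of theorem~\ref{t:second}]
By proposition~\ref{p:chop} we may restrict (\ref{e:R}) to $L\le H^B$, at the
cost of $O(s^{-2+\epsilon})$. Expand $A_L$ into the terms $A(\bd;t)$. The term
$\bd=(1,\dots,1)$ equals $1$, and the terms with exactly one entry greater than
$1$ vanish. A term with exactly two such entries $d_i,d_j$ vanishes unless
$d_i=d_j$. These terms sum to
$$
\sum_{L|Q,\ 1<L\le H^B}A_L(t_i,t_j)
=\rho(t_j-t_i)-1-\sum_{L|Q,\ L>H^B}A_L(t_i,t_j).
$$
The last sum again contributes $O(s^{-2+\epsilon})$, by
proposition~\ref{p:chop} at level two (with $b$ enlarged to keep $H$ the same).
We have thus obtained the main terms of the theorem.

Each $L$ arises from $O(L^\epsilon)$ tuples $\bd$. By
proposition~\ref{p:triple} and lemma~\ref{l:rankin}, the remaining terms
contribute
$$
\ll\frac1s\Big(\sum_{L|Q}L^{-1/50}+H^{-1/2}\Big)\ll\frac\Pi s.
$$
For a difference polytope use lemma~\ref{l:period} instead when
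$L\le H^{48/97}$. Then $T(\bd)\ll H^{r-1-1/97+\epsilon}$ for every $\bd$, and
lemma~\ref{l:rankin} gives the total $O(s^{-1-1/100})$.
\end{proof}

\section{The size of the error term}

For integers $Y\ge0$ let
$$
\Psi(Y)=\sum_{n=1}^Y(\rho(n)-1),\qquad \Psi^*=1+\max_{Y\le s}|\Psi(Y)|.
$$

\subsection{The pair correlation}
The function $\rho$ is even and has mean one. Write
$A_m(n)=A_m(0,n)=\E\,v_m(x)v_m(x+n)$. Then $\rho=\prod_{p|q}\rho_p$, where
$\rho_p=1+A_p+\dots+A_{p^\alpha}$ for $p^\alpha\|Q$. For odd $p$, (\ref{e:vp})
gives
\begin{equation}\label{e:Ap}
A_p=y_p(1_p-1/p)+z_p\chi_p,
\end{equation}
where $y_p=a_p^2+b_p^2/p=1+O(1/p)$ and $z_p=a_pb_p(1+\chi_p(-1))/p\ll1/p$.

\begin{lemma}\label{l:pair}
We have $\Psi(Y)\ll\tau\Pi$ for $Y\le H$, and $\Psi^*\gg\Pi$.
\end{lemma}
\begin{proof}
Let $\|A_m\|=\sum_{n\bmod m}|A_m(n)|$, which is multiplicative in $m$. For thin
$p^k$,
$$\|A_{p^k}\|\le p^k(\E|v_{p^k}|)^2\ll p^{-k/3}.$$
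This follows from the support of $v_{p^k}$, except when $p$ is odd and $k=2$.
In that case $F_{p^2}(x)=0$ for $p\|x$, so $F_p(0)\ll1/p$ and
$\E|v_{p^2}|\ll p^{-2}$.

By (\ref{e:Ap}), $\rho$ is a combination of functions $\phi=1_g\chi_cA_m$. Here
$g,c,m$ are pairwise coprime divisors of $Q$, with $gc$ odd and square free and
$m$ a product of thin prime powers. The coefficient of $\phi$ is
$O(\sigma(q)^KK^{\omega(c)}/c)$. We claim that
$$
\sum_{n=1}^Y(\phi(n)-\E\phi)\ll\min(1,Y/g)\,c^{2/3}\|A_m\|.
$$
If $cm=1$, the sum is $\lfloor Y/g\rfloor-Y/g$. Otherwise $\E\phi=0$, and the
sum vanishes for $g>Y$. For $g\le Y$ write $n=gn'$. If $c=1$, discard complete
periods modulo $m$. If $c>1$, apply P\'olya--Vinogradov in each class of $n'$
modulo $m$. This proves the claim, and summing it gives
$\Psi(Y)\ll\tau\prod_{p|q}(1+Kp^{-1/3})\ll\tau\Pi$.

For the lower bound, note that $\rho_p(n)=1+A_p(n)\ge\sigma(p)^{-K}$ if
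$p\nmid n$ and $p$ exceeds an absolute constant $p_0\ge2$. If $p$ is odd and
$p|n$, counting only unit squares gives
$\rho_p(n)\ge s_p^2(p-1)/2p\ge2\sigma(p)^{-4}$. Similarly $\rho_2(n)\ge1/8$ if
$8|n$. Take $n=8d\prod_{p\le p_0}p\le s$, with $d$ as in lemma~\ref{l:Pi}. That
lemma gives
$$2\Psi^*\ge\rho(n)\gg2^{\omega(d)}\sigma(q)^{-K}\gg\Pi,$$
which completes the proof.
\end{proof}

\subsection{Proof of theorem~\ref{t:size}}
Put $P(\K)=\sum_{h\in s\K}\sum_{i<j}(\rho(h_{ij})-1)$. By
theorem~\ref{t:second} and (\ref{e:lattice}),
\begin{equation}\label{e:P}
s\big(R_r(\K,Q)-\vol(\K)\big)=s^{2-r}P(\K)+O(\Pi),
\end{equation}
and the error is $O(1)$ for difference polytopes. In the term $(i,j)$ of
$P(\K)$ sum first over $h_i$. Then $h_{ij}$ runs over an interval not
containing $0$, and we get a difference of two values of $\Psi$. Hence
(\ref{e:P}) is $O(\tau\Pi)$, and (1) follows from lemma~\ref{l:Pi}.

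For (2) we show that $sD_r(Q)\asymp\Psi^*$ for each $r\ge2$. The argument just
given shows that $sD_r(Q)\ll\Psi^*+\Pi\ll\Psi^*$. For the converse put
$U=sD_r(Q)$. We have $U\gg1$, since $R_r(\Delta_\lambda,Q)$ depends only on
$\lfloor\lambda s\rfloor$, while $\vol(\Delta_\lambda)=\lambda^{r-1}/(r-1)!$.
So $P(\K)\ll Us^{r-2}$ for all difference polytopes $\K\subset\Delta_1$.

Let $\Phi(Y)=\sum_{y\le Y}\Psi(y)$. Sum $\rho(n'-n)-1$ over all pairs $n<n'$ in
all $r$-element subsets of $\{0,\dots,Y\}$. Sorting first by the least element
of the subset, and then by the pair, gives
$$
\sum_{y=1}^YP(\Delta_{y/s})=\binom{Y-1}{r-2}\Phi(Y).
$$
Thus $\Phi(Y)\ll Us$ for $s/(4r)\le Y\le s$. Taking differences,
$$
P(\Delta_{Y/s})=\binom{Y-1}{r-2}\Psi(Y)+\binom{Y-2}{r-3}\Phi(Y-1),
$$
where the last term is absent if $r=2$. Hence $\Psi(Y)\ll U$ for
$s/(3r)\le Y\le s$.

For smaller $Y$ let $s\K$ be the box given by $0<h_1\le Y$ and
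$s/(2r)<h_i\le s/r$ for $i\ge2$. The pair $(1,2)$ contributes to $P(\K)$ the
value $\Psi(Y)$ times a factor $\asymp s^{r-2}$. Every other $h_{ij}$ lies in
$(s/(2r),s]$, so the other pairs contribute $O(Us^{r-2})$. Again $\Psi(Y)\ll U$,
and (2) is proved.

In the situation of (3) we have $a_p=b_p=y_p=1/\sigma(p)$ and $z_p=0$, so that
$\rho_p=(1+1_p)/\sigma(p)$. Therefore
$$
\Psi(Y)=-\frac1{\sigma(q)}\sum_{g|q}\{Y/g\},
$$
with $\{\cdot\}$ the fractional part. For $Y\le s$ we have
$\{Y/g\}\le\min(1,s/g)$. For $g\ge2$ the mean of $\{Y/g\}$ over the integers
$Y\in[s/2,s]$ is $\gg\min(1,s/g)$. So $\Psi^*\asymp1+(\tau-1)/\sigma(q)$. Since
$\sigma(q)\ll\tau^\epsilon$ by lemma~\ref{l:Pi}, this gives (3).

Finally, (4) follows from (1), (3) and lemma~\ref{l:tau}. \qed

\appendix
\section*{Appendix}

\begin{lemma}\label{l:rankin}
For fixed $B$ and $1\le y\le(\log\omega)^3$ we have
$\sum_{L|Q,\ L\le H^B}y^{\omega(L)}=H^{o(1)}$.
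\end{lemma}
\begin{proof}
For any $0<\epsilon<1$ the sum is at most
$$
H^{B\epsilon}\prod_{p|q}\Big(1+\frac y{p^\epsilon-1}\Big)
\le H^{B\epsilon}\exp\big(O(y\omega^{1-\epsilon})\big),
$$
and $y\omega^{1-\epsilon}=o(\log H)$.
\end{proof}

\begin{lemma}\label{l:Pi}
There is $d|q$ with $d\le\sqrt s$ such that, for every $\epsilon>0$,
$$\sigma(q)\le\Pi\ll2^{\epsilon\omega(d)}\le\tau^\epsilon.$$
\end{lemma}
\begin{proof}
Let $k$ be the number of $p|q$ with $p\le\omega^{50}$. The larger primes
contribute $O(1)$ to $\log\Pi$, so $\log\Pi\ll1+k^{49/50}$. Let $d$ be a
product of $\min(k,\lfloor\log s/(100\log\omega)\rfloor)$ of these $k$ primes.
As $k\le\omega\asymp\log s$, we have $k^{49/50}\le\epsilon\omega(d)+O(1)$. Each
divisor of $d$ contributes $1$ to $\tau$.
\end{proof}

\begin{lemma}\label{l:tau}
Let $\lambda=\log\log\omega/\log\omega$. Then $\tau\le s^{(1+o(1))\lambda}$,
with equality if $Q$ is the product of the first $\omega$ primes
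$p\equiv3\bmod4$.
\end{lemma}
\begin{proof}
We have $\tau\le s^\lambda\prod_{p|q}(1+p^{-\lambda})$, and
$$\sum_{p|q}p^{-\lambda}\ll\omega^{1-\lambda}=\omega/\log\omega=o(\lambda\log s).$$
For the special $Q$, all prime divisors are at most $3\omega\log\omega$. So any
$k=\lfloor\log s/\log(3\omega\log\omega)\rfloor$ of them have product at most
$s$, and $\tau\ge(\omega/k)^k=s^{(1+o(1))\lambda}$.
\end{proof}

\end{document}
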